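\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\pa}{\mathrm{pa}}

\title{Recanting coalitions: a complete criterion for testing causal mechanisms under intermediate and unmeasured confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A path in a causal graph is a mechanism if it operates in some individuals. A mechanism may be testable even when its mean effect is not identified. We determine when this is so, for every path in every discrete acyclic causal model with hidden variables. The answer depends on a structure that we call a recanting coalition, which can be found in polynomial time. If there is no coalition, a trial that randomizes only the exposure identifies a lower bound on the proportion of individuals in whom the path operates, and this bound is positive at almost every distribution. If there is a coalition, and its variables off the path have enough levels, then an open set of distributions is compatible with the path operating in nobody. This remains true given the results of all experiments on all variables. Manipulating mediators therefore never makes a mechanism generically testable unless it already was. Intervening on the information carried by edges always does, and we characterize the sets of path edges that suffice. The criterion is complete in all graphs for the sharper path-specific null. It is complete for the sharp null when the mediators on the path are binary, and for arbitrary discrete mediators in graphs without exclusion restrictions.
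\end{abstract}

\section{Introduction}

The first question in the study of a mechanism is whether it exists. A scientist who claims that an exposure $A$ changes an outcome $Y$ by way of a mediator $M$ claims that there are individuals in whom both steps occur. It is not enough that $A$ changes $M$ in some people and $M$ changes $Y$ in others \citep{RG}. The hypothesis to be rejected is thus a \emph{sharp null}, under which the path operates in nobody.

The usual approach is to estimate a mean effect that vanishes under this null. Natural path-specific effects do vanish, but they are not identified when the path has a recanting witness \citep{Avin} or a recanting district \citep{Shpitser}. Randomized interventional effects \citep{VVR} are identified more often, but need not vanish \citep{Miles}. \citet{Diaz} stated a sharp null for each path, and proposed to test it with parameters defined by interventions on the information sent along edges. That work treats one intermediate confounder and one mediator, with no unmeasured confounding. It leaves multiple mediators and longitudinal data as open problems. In the same graph, \citet{Le} compare these parameters with natural effects, and \citet{LB} derive sharp bounds on the natural effects.

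Related results concern other particular graphs. \citet{KR} test the sharp null of full mediation without restricting how the mediator is assigned, and \citet{DHM} bound probabilities of causation along chains of mediators. Experiments that manipulate a mediator are often recommended as a remedy for confounding \citep{Spencer}, although their limits in the three-variable problem are known \citep{Bullock,Imai}. We know of no result that says, for a general graph, which mechanisms can be tested and which designs are needed.

In this article we give such a result. We allow any number of mediators and covariates, any exclusion restrictions, and any pattern of unmeasured confounding. We call a null testable if the data refute it at almost every distribution, so that no minimum effect size is required. Testability turns out to have a single graphical obstruction, the \emph{recanting coalition}. A recanting witness is not by itself an obstruction, and neither is confounding between two variables on the path. On the other hand, several groups of confounded variables can obstruct a test together when none does so alone.

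The criterion also settles a question of design. Experiments identify many causal effects that observational data do not, so one might expect experiments on mediators to enlarge the class of testable mechanisms. They do not: the class is the same for a trial of the exposure alone as for all experiments on all variables together. The information interventions of \citet{Diaz}, which are a form of edge intervention \citep{STT}, enlarge it to all paths.

We set out the model in \S\ref{sec:model} and the null hypotheses in \S\ref{sec:null}. The criterion and the two main theorems are in \S\ref{sec:main}. Extensions to mediators with many levels and to information interventions follow in \S\ref{sec:sharp} and \S\ref{sec:info}. We treat inference in \S\ref{sec:inference}, work out two standard graphs in \S\ref{sec:illus}, and state the limits of the results in \S\ref{sec:disc}. The longer proofs are in the supplement.

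\section{Notation, causal model, and designs}\label{sec:model}

Let $G$ be an acyclic directed mixed graph with vertex set $V$. Bidirected edges represent unmeasured common causes. Each variable $v$ takes values in a finite set $\X_v\supseteq\{0,1\}$. We write $\X_T=\prod_{v\in T}\X_v$, $\X=\X_V$, and $\pa(T)$ for the union of the parent sets of the vertices in $T$.

A structural causal model (SCM) for $G$ has independent exogenous variables, one for each vertex and one for each bidirected edge. Each $v$ is an arbitrary function of its parents and of the exogenous variables incident to it. Fixing the latter leaves a random \emph{response function} $R_v:\X_{\pa(v)}\to\X_v$. An individual is a realization of $R=(R_v)_{v\in V}$. For $x\in\X$ we abbreviate $R_v(x_{\pa(v)})$ to $R_v(x)$.

A set of vertices is \emph{connected} if the bidirected edges within it connect it. The \emph{districts} of $U\subseteq V$ are its maximal connected subsets. In every SCM,
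\begin{equation}\label{eq:indep}
R_{D_1},\dots,R_{D_k}\text{ are independent if }D_1,\dots,D_k\text{ are the districts of a set }U.
\end{equation}
Our positive results use only \eqref{eq:indep}. All the theorems therefore also hold when hidden variables may have more than two children.

For $T\subseteq V$, $x\in\X$ and $y\in\X_T$, define
\[
q_T(x,y)=\P\{R_v(x)=y_v\text{ for all }v\in T\},\qquad Q[T](x)=q_T(x,x_T).
\]
Then $Q[T]$ is the law of $T$ under interventions on all the other variables. We compare two designs.

The \emph{exposure trial} randomizes $A$ and reveals $Q[V\setminus\{A\}]$. If $A$ has no bidirected edge, a positive observational law gives the same information, since $Q[V\setminus\{A\}](x)=\P(x)/\P(x_A\mid x_{\pa(A)})$. The following is assumed throughout.

\begin{assumption}[Positivity]
$Q[V\setminus\{A\}](x)>0$ for all $x\in\X$.
\end{assumption}

The design of \emph{all node experiments} reveals $q_V(x,y)$ for every $x$ and $y$. This determines the law of any experiment that goes through the variables in causal order, observes the natural value $y_v$ of each, and replaces it by a value $x_v$. The replacement may be random and may depend on everything seen so far.

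The \emph{data vector} $q\in\mathbb R^d$ lists the numbers $q_T(x,y)$ for which $T$ is connected, $x\in\X_{\pa(T)}$, and $y$ has no zero coordinate. Every $q_T(x,y)$ is a polynomial in $q$. To see this, write $\one\{R_v(x)=0\}=1-\sum_{b\ne0}\one\{R_v(x)=b\}$, expand, and apply \eqref{eq:indep}. Knowing $q$ is thus the same as knowing the results of all node experiments. The set $\mathcal Q$ of data vectors of SCMs has nonempty interior in $\mathbb R^d$ (Remark~\ref{rem:interior}).

\section{Path-specific null hypotheses and their testability}\label{sec:null}

Fix a directed path $\pi: A=v_0\to v_1\to\dots\to v_\ell=Y$. We also write $\pi$ for its set of vertices, and call $v_{i-1}\to v_i$ \emph{link} $i$. For $x\in\X$, let $\phi_i^x(p)$ be the value of $R_{v_i}$ when $v_{i-1}$ is set to $p$ and the other parents of $v_i$ are set as in $x$. The values of those other parents are the \emph{side inputs} of the link.

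The attainable values of the variables in an individual are
\[
O_A=\X_A,\qquad O_v=\{R_v(x):x_w\in O_w\text{ for all }w\in\pa(v)\}\quad(v\ne A).
\]
These are the values of all nested counterfactuals of $v$, with a separate exposure level on each path from $A$ to $v$. Define $\bar O_v$ by the same recursion, except that $\bar O_v=\X_v$ for every $v\in\pi$.

\begin{definition}[Sharp and sharper nulls]
The path is \emph{active} in an individual if $\phi_\ell^{x^\ell}\circ\dots\circ\phi_1^{x^1}$ is nonconstant for some $x^1,\dots,x^\ell\in\prod_vO_v$. It is \emph{intact} if, for each $i$, $\phi_i^{x^i}$ is nonconstant for some $x^i\in\prod_v\bar O_v$. The \emph{sharp null} is $\P(\pi\text{ is active})=0$. The \emph{sharper null} is $\P(\pi\text{ is intact})=0$.
\end{definition}

In the graph of \citet{Diaz}, the sharp null is his path-specific sharp null. For example, $A\to Z\to M\to Y$ is active when $Y(a_1,Z(a_2),M(a_4,Z(a_3)))$ depends on $a_3$ for some $(a_1,a_2,a_4)$. In the three-variable graph, the sharper null is that of \citet{Miles}: in each individual, either $M(a)$ does not depend on $a$ or $Y(a,m)$ does not depend on $m$.

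\begin{proposition}\label{prop:binary}
An active path is intact. The converse holds if $v_1,\dots,v_{\ell-1}$ are binary.
\end{proposition}

\begin{proof}
The first claim holds because $O_v\subseteq\bar O_v$ and a composition with a constant factor is constant. For the converse, we check in causal order that $O_v=\bar O_v$ for each proper ancestor $v$ of $Y$. The step is immediate for $A$ and for $v\notin\pi$. A mediator $v_i$ has a nonconstant response on attainable inputs, so it attains both its values. The side inputs are therefore attainable. Nonconstant maps composed through two-point sets give a nonconstant map.
\end{proof}

A \emph{measure} is any real function of the information that a design reveals. We ask for two properties.

\begin{property}[Validity]
The measure is zero at every SCM that satisfies the null.
\end{property}

\begin{property}[Generic power]
The measure is nonzero for Lebesgue-almost every $q\in\mathcal Q$.
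\end{property}

A null is \emph{testable} from a design if some measure has both properties. Validity is the sharp null criterion of \citet{Miles} and \citet{Diaz}. Generic power is a mild addition. The identification formulas for natural, randomized interventional and information-transfer effects are rational functions of $q$, and a rational function has generic power unless it is identically zero.

\section{Path analysis using recanting coalitions}\label{sec:main}

\subsection{The graphical criterion}

A \emph{fork at link $i$} is a pair $\{v_i,c\}$, where $c\ne v_i$ is another child of $v_{i-1}$.

\begin{definition}[Recanting coalition]\label{def:coalition}
A nonempty set $C\subseteq V\setminus\{A\}$ is a \emph{recanting coalition} for $\pi$ if
\begin{enumerate}
\item[(i)] every vertex of $C$ lies on $\pi$ or has a directed path within $C$ to a vertex of $\pi$;
\item[(ii)] every district of $C$ contains a fork.
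\end{enumerate}
\end{definition}

Coalitions can be found by elimination. Start from $U=V\setminus\{A\}$ and apply the following steps until neither removes anything.
\begin{itemize}
\item \emph{Trim}: remove all vertices that violate (i) in $U$.
\item \emph{Peel}: remove one district of $U$ that contains no fork.
\end{itemize}

\begin{proposition}\label{prop:elim}
Elimination takes polynomial time. It ends with the empty set if and only if there is no recanting coalition.
\end{proposition}

\begin{proof}
There are at most $|V|$ removals, each requiring only graph searches. A nonempty final set is a coalition. Conversely, let $C\subseteq U$ be a coalition. Trimming removes no vertex of $C$. A district of $U$ that meets $C$ contains a district of $C$, and hence a fork, so it cannot be peeled.
\end{proof}

\subsection{An identified measure when there is no coalition}

Suppose there is no coalition. Fix one run of the elimination, and let $\mathcal D$ be the collection of peeled districts. A \emph{chain} of $D\in\mathcal D$ is a maximal stretch $\kappa=(v_i,\dots,v_j)$ of $\pi$ inside $D$. Its \emph{tail} is $v_{i-1}$, and we put $\Phi_\kappa^x=\phi_j^x\circ\dots\circ\phi_i^x$. For $x\in\X$ equal to zero on $\pi\cup D$, define
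\begin{equation}\label{eq:Lambda}
\Lambda_D(x)=\prod_{w\in D\setminus\pi}\one\{R_w(x)=0\}\ \prod_{\kappa}\Big[\one\{\Phi_\kappa^x(0)=0\}-\one\{\Phi_\kappa^x(1)=0\}\Big].
\end{equation}
This is a function of $R_D$ with values in $\{-1,0,1\}$. It is nonzero only if all the links into $D$ respond in the same individual. Taking minima over these $x$, we define
\[
\theta=\prod_{D\in\mathcal D}\delta_D,\qquad \delta_D=\min_x|\E\Lambda_D(x)|.
\]

\begin{theorem}[Testability without a coalition]\label{thm:sound}
Suppose $\pi$ has no recanting coalition. Then, for any finite state spaces:
\begin{enumerate}
\item[(a)] $\theta$ is identified from the exposure trial;
\item[(b)] $\P(\pi\text{ is intact})\ge\theta$ in every SCM;
\item[(c)] $\theta>0$ outside the zero set of a nonzero polynomial in $q$.
\end{enumerate}
\end{theorem}

The identification formula is \eqref{eq:iden} in the supplement. It shows that $\E\Lambda_D(x)$ is an additive interaction among the tails of the chains of $D$. The use of interactions to prove that a response type exists is familiar from sufficient-cause analysis \citep{VR}.

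\begin{example}[Product of coefficients]
Take binary variables with $A\to M\to Y$, $A\to Y$, and no confounding. For the path through $M$,
\[
\theta=\big|\E(M\mid A=1)-\E(M\mid A=0)\big|\,\big|\E(Y\mid A=0,M=1)-\E(Y\mid A=0,M=0)\big|.
\]
Up to sign, this is the product rule of \citet{Wright}.
\end{example}

\begin{example}[A confounded recanting witness]\label{ex:witness}
Let $\pi$ be $A\to Z\to M\to Y$, and add the edges $Z\to Y$ and $Z\leftrightarrow Y$. The natural effect along $\pi$ is not identified. Separate tests of the three links are not valid either, because the first and last links may respond in different people. However, neither $\{Z,Y\}$ nor $\{M\}$ contains a fork. With $h(a,m)=\P(Z=0\mid a)\,\P(Y=0\mid a,Z=0,m)$, we obtain
\[
\theta=\big|h(0,0)-h(0,1)-h(1,0)+h(1,1)\big|\,\big|\P(M=0\mid Z=0)-\P(M=0\mid Z=1)\big|.
\]
\end{example}

\subsection{Completeness of the criterion}

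When there is a coalition, every measure fails, under every design made of node experiments.

\begin{theorem}[No test with a coalition]\label{thm:complete}
Let $C$ be a recanting coalition with $N$ vertices off $\pi$, and suppose each of these has at least $N+2$ levels. Then there is a nonempty open set in $\mathbb R^d$ every point of which is the data vector of an SCM that satisfies the sharper null, and hence the sharp null. This set is a neighborhood of the data vector of an SCM in which the variables are independent, have full support, and do not affect one another.
\end{theorem}

Any valid measure vanishes on this open set. Any level-$\alpha$ test rejects there with probability at most $\alpha$, whatever the sample size and whichever node experiments are run, with each individual used once.

\begin{corollary}[Manipulating mediators does not add testable paths]\label{cor:main}
Suppose each variable off $\pi$ has at least $|V|$ levels. The following are equivalent.
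\begin{enumerate}
\item[(a)] There is no recanting coalition for $\pi$.
\item[(b)] The sharper null is testable from the exposure trial.
\item[(c)] The sharper null is testable from all node experiments.
\item[(d)] Some nonzero rational function of $q$ is valid for the sharper null.
\end{enumerate}
If $v_1,\dots,v_{\ell-1}$ are binary, the same equivalences hold for the sharp null.
\end{corollary}

\begin{proof}
Under (a), Theorem~\ref{thm:sound} gives (b) and (c). It also gives (d), through the polynomial $\prod_D\prod_x\E\Lambda_D(x)$. If (a) fails, then $N+2\le|V|$ and Theorem~\ref{thm:complete} rules out all three. The last claim is Proposition~\ref{prop:binary}.
\end{proof}

If we add the edge $A\to Y$ in Example~\ref{ex:witness}, then $\{Z,Y\}$ becomes a coalition with $N=0$. The path is then untestable for all state spaces. In general, however, it is not enough to examine one district at a time.

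\begin{example}[A coalition of two districts]
Let $\pi$ be $A\to M_1\to M_2\to Y$, and add
\[
A\to L_1\to M_2,\qquad M_1\to L_2\to Y,\qquad L_1\leftrightarrow M_1\leftrightarrow Y,\qquad L_2\leftrightarrow M_2.
\]
The forks are $\{M_1,L_1\}$ and $\{M_2,L_2\}$. Each $L_t$ returns to the path only through the other district. The only coalition is therefore the set of all five variables other than $A$.
\end{example}

\section{Extension to the sharp null with general discrete mediators}\label{sec:sharp}

If a mediator has three or more levels, an intact path may be inactive. One link may move the mediator between two values that the next link does not distinguish. Theorem~\ref{thm:complete} already covers the sharp null, but a positive result needs a different measure.

Let $B_i$ consist of $v_i$ and all vertices with a directed path to $v_i$ that avoids $A$. Let $D_i$ be the district of $B_i$ that contains $v_i$.

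\begin{assumption}\label{ass:S}
For each $i\ge1$, the set $D_i\setminus\{v_i\}$ contains no vertex of $\pi$ and no child of $v_{i-1}$.
\end{assumption}

Under this assumption, let $\delta_i$ be the minimum of $|Q[D_i](x)-Q[D_i](x')|$ over pairs $x,x'$ that are zero on $D_i$ and differ exactly at $v_{i-1}$. Put $\theta'=\prod_{i=1}^\ell\delta_i$. We call $G$ \emph{saturated} if every two vertices are joined by a directed edge. Its bidirected edges may be arbitrary.

\begin{theorem}[The sharp null]\label{thm:sharp}
Under Assumption~\ref{ass:S}, for any finite state spaces, $\theta'$ is identified from the exposure trial, is positive for almost every $q$, and satisfies $\P(\pi\text{ is active})\ge\theta'$. In a saturated graph, Assumption~\ref{ass:S} holds if and only if there is no recanting coalition. Hence, in saturated graphs, Corollary~\ref{cor:main} holds for the sharp null with no restriction on the levels of the variables on $\pi$.
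\end{theorem}

Assumption~\ref{ass:S} always holds when there are no bidirected edges. Measured intermediate confounders alone never prevent a test.

\begin{remark}
In the exposure trial, $Q[D_i]$ is the conditional law of $v_i$ given $A$ and $B_i\setminus\{v_i\}$, multiplied by $Q[D_i\setminus\{v_i\}]$. The second factor is positive and does not involve $v_{i-1}$. Thus $\theta'>0$ says that the regression of each $\one\{v_i=0\}$ on its past distinguishes all values of $v_{i-1}$, in every relevant stratum. This is a nonparametric form of the causal steps of \citet{BK}. In a saturated graph with enough levels, it succeeds whenever the path is testable at all.
\end{remark}

\section{Extension to information interventions}\label{sec:info}

An audit study changes what a decision-maker is told about an attribute and leaves the attribute itself alone. \citet{Diaz} takes such studies as the model for an information intervention. Suppose these interventions are available on a set $J$ of links. Form $G^J$ by replacing each edge $v_{i-1}\to v_i$, $i\in J$, with $u_i\to v_i$. Here $u_i$ is a new variable with the state space of $v_{i-1}$, no parents and no bidirected edges.

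The response functions and the null hypotheses are unchanged. The designs, the positivity assumption and the data vector now refer to $G^J$, and the trial randomizes $A$ and the $u_i$. A \emph{$J$-coalition} is a recanting coalition in which every district contains a fork at a link outside $J$.

\begin{theorem}[Which links must be audited]\label{thm:info}
With these designs, Theorems~\ref{thm:sound} and~\ref{thm:complete} and Corollary~\ref{cor:main} hold with $J$-coalitions in place of recanting coalitions. In particular, if $J$ contains every link, the sharper null is testable in every graph.
\end{theorem}

A node experiment sends the same value to both members of a fork, so a response to that value can be attributed to either of them. An information intervention can send them different values.

\section{Inference for the proportion of individuals with the mechanism}\label{sec:inference}

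Suppose there is no coalition, and that we have $n$ independent observations from an exposure trial with positive law $\P$. Lemma~\ref{lem:TP} and formula \eqref{eq:iden} express $\theta$ through rational operations, absolute values and finite minima. They define a locally Lipschitz function $\theta(\cdot)$ on all positive laws on $\X$. With $\hat\P$ the empirical law, put
\[
\hat\theta_\alpha=\inf\big\{\theta(\P'):\P'>0,\ \|\P'-\hat\P\|_\infty\le r_n\big\},\qquad r_n=\sqrt{\frac{\log(2|\X|/\alpha)}{2n}}.
\]
By Hoeffding's inequality and a union bound, $\hat\theta_\alpha\le\theta\le\P(\pi\text{ is intact})$ with probability at least $1-\alpha$, for every $n$. The Lipschitz property gives $\hat\theta_\alpha=\theta+O_\P(n^{-1/2})$. Rejecting when $\hat\theta_\alpha>0$ is therefore a test of finite-sample level $\alpha$ that is consistent at almost every distribution. The same construction applies to $\theta'$.

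\section{Illustrations in two standard graphs}\label{sec:illus}

\subsection{One intermediate confounder and one mediator}

The graph of \citet{Diaz} is saturated, with order $W,A,Z,M,Y$. Allow unmeasured confounding among $Z$, $M$ and $Y$, and let $Z$ and $M$ have at least three levels. The sharp null for a path is testable exactly when the graph has none of the edges listed for that path:
\begin{center}
\begin{tabular}{ll}\hline
Path & Edges that prevent a test\\\hline
$A\to Y$ & $Z\leftrightarrow Y$,\quad $M\leftrightarrow Y$\\
$A\to Z\to Y$ & $Z\leftrightarrow Y$,\quad $M\leftrightarrow Y$\\
$A\to Z\to M\to Y$ & $Z\leftrightarrow M$,\quad $Z\leftrightarrow Y$,\quad $M\leftrightarrow Y$\\
$A\to M\to Y$ & $Z\leftrightarrow M$,\quad $M\leftrightarrow Y$\\\hline
\end{tabular}
\end{center}
The endpoints of each listed edge form a coalition with $N\le1$. If no listed edge is present, Assumption~\ref{ass:S} holds.

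\subsection{Time-varying mediators and confounders}

Take the saturated graph with order $A,L_1,M_1,\dots,L_k,M_k,Y$. With independent errors, the sharp null is testable for all $4^k$ paths from $A$ to $Y$.

Now let an unmeasured health status affect $Y$ and every $L_t$, and let each $L_t$ have at least three levels. The testable paths are then exactly those that avoid all the $L_t$ and end with $M_k\to Y$. These paths satisfy Assumption~\ref{ass:S}. A path through $L_t$ has the coalition $\{L_t,Y\}$, and each remaining path has the coalition $\{L_k,Y\}$.

\section{Discussion}\label{sec:disc}

Recanting coalitions play the role for testing that recanting districts play for identification. The proofs use three earlier ideas. Elimination is built on the factorization of \citet{TP}. The modular offsets in the proof of Theorem~\ref{thm:complete} adapt the parity constructions of \citet{SP}. Proving full dimension by perturbing a product law follows \citet{Evans}. The new step is to carry out that perturbation in every direction of the experimental data while keeping the path broken in every individual.

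The results have limits. They concern finite state spaces and one path at a time. Theorem~\ref{thm:complete} requires enough levels for the coalition's variables off the path, and we do not know how far this can be relaxed. For the sharp null with nonbinary mediators, we have not settled the unsaturated graphs that have no coalition but violate Assumption~\ref{ass:S}. We do not claim that $\theta$ is the sharp lower bound. Finally, a coalition excludes generic power, but strong effects may still violate inequalities implied by the null, as in \citet{Imai} and \citet{KR}. Experiments on mediators can be useful for that purpose.

\appendix
\section*{Supplement}
\section{Proofs of the results}

\subsection{Theorem~\ref{thm:sound}}

\emph{(a)} Trimming removes no parent of a vertex that remains. By Lemma~\ref{lem:TP}, the trial therefore identifies $Q[U]$ at every stage of the elimination, and $Q[D]$ for every $D\in\mathcal D$.

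Let $\tau$ assign a bit $\tau_\kappa$ to each chain of $D$, and put $|\tau|=\sum_\kappa\tau_\kappa$. Expanding \eqref{eq:Lambda} gives $\Lambda_D(x)=\sum_\tau(-1)^{|\tau|}\one(H_\tau)$, where
\[
H_\tau=\{R_w(x)=0\text{ for all }w\in D\setminus\pi,\ \ \Phi_\kappa^x(\tau_\kappa)=0\text{ for all }\kappa\}.
\]
Let $\mathcal Z(x,\tau)$ be the set of $z\in\X$ that equal $\tau_\kappa$ at the tail of each $\kappa$, are arbitrary at the nonfinal vertices of the chains, and equal $x$ elsewhere.

Such a $z$ differs from $x$ only at vertices $v_{i-1}$ with $v_i\in D$. Because $D$ contains no fork, $v_i$ is the only child of $v_{i-1}$ in $D$. Hence $R_w(z)=R_w(x)$ for $w\in D\setminus\pi$, and $R_{v_i}(z)=\phi_i^x(z_{v_{i-1}})$ for $v_i\in D$. Split $H_\tau$ according to the intermediate values in the compositions $\Phi_\kappa^x(\tau_\kappa)$. The pieces are exactly the events $\{R_v(z)=z_v\text{ for all }v\in D\}$ with $z\in\mathcal Z(x,\tau)$. Therefore
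\begin{equation}\label{eq:iden}
\E\Lambda_D(x)=\sum_\tau(-1)^{|\tau|}\sum_{z\in\mathcal Z(x,\tau)}Q[D](z).
\end{equation}

\emph{(b)} For $U\subseteq V\setminus\{A\}$, let $x^U$ be the unique configuration that is zero on $\pi$ and outside $U$, and satisfies $x_w=R_w(x)$ for $w\in U\setminus\pi$. Let $E_U$ be the event that $\phi_i^{x^U}$ is nonconstant for every $v_i\in U$. Both $x^U$ and $E_U$ are determined by $R_U$. For $U=V\setminus\{A\}$ we have $x^U\in\prod_v\bar O_v$, so $E_U$ implies that $\pi$ is intact. Also $\P(E_\emptyset)=1$.

Trimming does not change $E_U$, since it removes no vertex of $\pi$ and no parent of a remaining vertex. Suppose next that $D$ is peeled from $U$, leaving $U'$. The configuration $x^{U'}$ is zero on $\pi\cup D$. If $\Lambda_D(x^{U'})\ne0$, then $x^{U'}$ also satisfies the equations at $D\setminus\pi$, so that $x^U=x^{U'}$. Moreover every $\Phi_\kappa^{x^U}$ is then nonconstant, and so is each of its factors. Thus
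\[
E_{U'}\cap\{\Lambda_D(x^{U'})\ne0\}\subseteq E_U.
\]
By \eqref{eq:indep}, $R_D$ is independent of $R_{U'}$. For each fixed $x$ we have $\P\{\Lambda_D(x)\ne0\}\ge|\E\Lambda_D(x)|\ge\delta_D$. Conditioning on $R_{U'}$ gives $\P(E_U)\ge\delta_D\P(E_{U'})$. Multiplying these inequalities along the elimination proves (b).

\emph{(c)} By \eqref{eq:iden}, each $\E\Lambda_D(x)$ is a polynomial in $q$, and this identity does not use positivity. The polynomial equals one at the deterministic SCM with $R_{v_i}(x)=\one\{x_{v_{i-1}}\ne0\}$ for $i\ge1$ and all other responses zero. It is therefore nonzero. Finally, $\theta>0$ exactly when the finite product $\prod_D\prod_x\E\Lambda_D(x)$ is nonzero. \qed

\subsection{Theorem~\ref{thm:complete}}

We first give two rules that force the sharper null. We then show that SCMs obeying them can move $q$ in every direction.

\paragraph{Step 1: labels and offsets.}
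Put $K=N+2$, and call the vertices of $C\cap\pi$ \emph{gates}. Let each $w\in C\setminus\pi$ choose one child in $C$, which is possible by Definition~\ref{def:coalition}(i). The chosen edges partition $C$ into trees, each directed toward one gate. Let $I(v)\subseteq C\setminus\pi$ be the set of vertices that chose $v$. For each $w\in C\setminus\pi$, fix a surjective labeling $\lambda_w:\X_w\to\mathbb Z_K$.

In each district of $C$, take a bidirected spanning tree and orient it arbitrarily. Put independent uniform elements of $\mathbb Z_K$ on the tree edges. The \emph{offset} $o_v$ is the sum over edges entering $v$ minus the sum over edges leaving $v$, with $1$ added at one fixed vertex of $C$. Within a district, the offsets are uniform subject to a fixed sum, and different districts are independent. Consequently
\begin{equation}\label{eq:sum}
\sum_{v\in C}o_v=1\pmod K,
\end{equation}
and
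\begin{equation}\label{eq:unif}
(o_v)_{v\in S}\text{ is uniform on }\mathbb Z_K^S\text{ if }S\subseteq C\text{ contains no whole district of }C.
\end{equation}
For $v\in C$, define
\[
\rho_v(x)=o_v+\sum_{w\in I(v)}\lambda_w(x_w)\in\mathbb Z_K.
\]
This depends only on parents of $v$ off $\pi$ and on exogenous variables incident to $v$.

\paragraph{Step 2: two rules that force the null.}
We specify an SCM by probability kernels $k_v(y\mid x)$. These depend on $x_{\pa(v)}$ and on the exogenous variables on the bidirected edges at $v$. For all $x$, we generate $R_v(x)$ by applying the quantile function of $k_v(\cdot\mid x)$ to the same private uniform variable. Equal kernels then give equal responses. The rules are as follows.
\begin{enumerate}
\item[(R1)] For $w\in C\setminus\pi$, $k_w(y\mid x)=0$ unless $\lambda_w(y)-\rho_w(x)\in\{0,1\}$.
\item[(R2)] For a gate $v_i$, $k_{v_i}(\cdot\mid x)$ does not vary with $x_{v_{i-1}}$ when $\rho_{v_i}(x)\ne0$.
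\end{enumerate}

For $v\in C$, let $\Gamma_v$ consist of $v$ and all vertices that lead to $v$ along chosen edges. By (R1) and induction along the trees, almost surely every $b\in\bar O_w$ with $w\in C\setminus\pi$ satisfies
\[
\lambda_w(b)\in\sum_{u\in\Gamma_w}o_u+\{0,1,\dots,|\Gamma_w|\}\pmod K.
\]
Suppose $\pi$ is intact. By (R2), each gate $v$ has $\rho_v(x)=0$ for some $x\in\prod_u\bar O_u$, which may depend on the gate. Hence $\sum_{u\in\Gamma_v}o_u+j_v=0\pmod K$ for an integer $j_v$ with $0\le j_v\le|\Gamma_v|-1$. Summing over the gates and using \eqref{eq:sum} gives $1+j=0\pmod K$ with $0\le j\le N$. This is impossible, since $K=N+2$. Every SCM that obeys the two rules therefore satisfies the sharper null.

\paragraph{Step 3: a base model and its perturbations.}
For $w\in C\setminus\pi$, let $k_w^0$ choose one of the labels $\rho_w(x)$ and $\rho_w(x)+1$ with equal probability, and then a uniform state with that label. For every other vertex let $k_v^0$ be uniform. Both rules hold. Each district of $C$ contains a gate, so by \eqref{eq:unif} the offsets on $C\setminus\pi$ are independent and uniform. It follows that $q_T(x,y)=\prod_{v\in T}p_v(y_v)$ for positive laws $p_v$ that do not depend on $x$. Call this data vector $q^0$. It is also the data vector of independent variables with no causal effects.

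Let $T\subseteq V$ be connected. A \emph{perturbation on $T$} is a family of real functions $f_v(y\mid x)$, $v\in T$, with three properties:
\begin{itemize}
\item $f_v$ depends only on $y$, on $x_{\pa(v)}$ and, if $v\in C$, on $o_v$;
\item $\sum_yf_v(y\mid x)=0$;
\item (R1) and (R2) hold with $f$ in place of $k$.
\end{itemize}
Its \emph{moment} is $F(x,y)=\E\prod_{v\in T}f_v(y_v\mid x)$.

\medskip\noindent\emph{Claim.} The moments, restricted to $y$ with no zero coordinate, span the whole block of $\mathbb R^d$ indexed by $T$.\medskip

To prove this, call two distinct states of $w\in C\setminus\pi$ \emph{neighbors} if their labels are equal or consecutive in $\mathbb Z_K$. For every other vertex, any two distinct states are neighbors. Fix $z\in\X_{\pa(T)}$, and neighbors $b_v,b_v'$ for each $v\in T$. For $w\in(T\cap C)\setminus\pi$, choose an offset value $o_w^*$ at which the labels of both $b_w$ and $b_w'$ lie in $\rho_w(z)+\{0,1\}$. For a gate $v\in T$, choose $o_v^*$ so that $\rho_v(z)=0$. Put
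\begin{equation}\label{eq:f}
f_v(y\mid x)=\one\{o_v=o_v^*\}\prod_{u\in\pa(v)}\one\{x_u=z_u\}\ \big(\one\{y=b_v\}-\one\{y=b_v'\}\big),
\end{equation}
omitting the first factor when $v\notin C$. This family is a perturbation. Its moment may vanish, however, if $T$ contains a whole district of $C$, because the prescribed offsets may have the wrong sum.

Here we use Definition~\ref{def:coalition}(ii). In each district of $C$ contained in $T$, choose one fork $\{v_i,c\}$. Delete from $f_{v_i}$ both the offset factor and the factor $\one\{x_{v_{i-1}}=z_{v_{i-1}}\}$. The new $f_{v_i}$ obeys (R2), since it does not depend on $x_{v_{i-1}}$ at all. The deleted factor in $x_{v_{i-1}}$ still appears in $f_c$, which is unchanged. The remaining offset factors involve no whole district, so by \eqref{eq:unif} their product has positive mean. The moment is therefore a positive multiple of
\[
\one\{x_{\pa(T)}=z\}\prod_{v\in T}\big(\one\{y_v=b_v\}-\one\{y_v=b_v'\}\big).
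\]
The neighbor graph on each $\X_v$ is connected. By telescoping in each coordinate, the span also contains these functions for arbitrary $b_v\ne0$ and $b_v'=0$. Their restrictions to $y$ with no zero coordinate are the unit vectors of the block. This proves the claim.

\paragraph{Step 4: combining the perturbations.}
Choose finitely many perturbations $(f_{g,v})_{v\in T_g}$, indexed by $g$, whose moments $F_g$ span every block. For each $g$, take a rooted bidirected spanning tree of $T_g$. Put uniform random signs on its edges, independently of each other, of the other trees' signs, and of the offsets. Let $\sigma_{g,v}$ be the product of the signs on the edges of this tree at $v$. For $S\subseteq T_g$,
\begin{equation}\label{eq:sign}
\E\prod_{v\in S}\sigma_{g,v}=\one\{S=\emptyset\text{ or }S=T_g\},
\end{equation}
because in every other case some tree edge has exactly one endpoint in $S$.

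Let $c_{g,v}=t_g$ at the root of $T_g$, and $c_{g,v}=\varepsilon$ at its other vertices. Define
\[
k_v=k_v^0+\sum_{g:\,v\in T_g}c_{g,v}\,\sigma_{g,v}\,f_{g,v}.
\]
Each $f_{g,v}$ sums to zero and vanishes wherever $k_v^0$ does. For a fixed small $\varepsilon>0$ and all $|t_g|<\varepsilon$, the $k_v$ are therefore probability kernels. They obey (R1) and (R2). They define an SCM for $G$, in which each bidirected edge carries the signs and the element of $\mathbb Z_K$ that were placed on it.

In this SCM, $q_S(x,y)=\E\prod_{v\in S}k_v(y_v\mid x)$ is a polynomial in $t=(t_g)$. Expand the product. By \eqref{eq:sign}, a term has mean zero unless each $g$ that occurs in it occurs at every vertex of $T_g$. Thus $q=q^0$ at $t=0$, and
\[
\frac{\partial q_S(x,y)}{\partial t_g}\bigg|_{t=0}=
\begin{cases}
0&\text{if }T_g\not\subseteq S,\\
\varepsilon^{|S|-1}F_g(x,y)&\text{if }T_g=S.
\end{cases}
\]
Order the connected sets by size. The Jacobian of $t\mapsto q$ is then block triangular, and its diagonal blocks have full row rank by the claim. It is therefore surjective. By the submersion theorem, the image contains a neighborhood of $q^0$. Positivity holds at $q^0$, and so on a smaller neighborhood. By Step 2, all these SCMs satisfy the sharper null. \qed

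\begin{remark}\label{rem:interior}
Steps 3 and 4 can be carried out with $C=\emptyset$, without offsets or rules. This shows that $\mathcal Q$ has nonempty interior for every graph and all finite state spaces.
\end{remark}

\subsection{Theorem~\ref{thm:sharp}}

Lemma~\ref{lem:TP} identifies $Q[B_i]$ and then $Q[D_i]$. Each difference $Q[D_i](x)-Q[D_i](x')$ is a polynomial in $q$. It equals one at a deterministic SCM with $R_{v_i}(x)=0$, $R_{v_i}(x')=1$ and all other responses zero. Hence $\theta'>0$ almost everywhere.

For the bound, put $U_i=B_i\setminus\bigcup_{j>i}D_j$. If $j>i$, then $D_i$ is a connected subset of $B_j$ that contains $v_i\notin D_j$, so it is disjoint from $D_j$. Thus $D_i$ is a district of $U_i$. Let $z^U$ be the configuration that is zero outside $U$ and satisfies $z_v=R_v(z)$ for all $v\in U$. Let $F_i$ be the event that $\phi_i\circ\dots\circ\phi_1$, with side inputs from $z^{U_i}$, takes different values at $0$ and $1$. Let $F_0$ be the sure event.

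Write $z=z^{U_i\setminus D_i}$. For $i>1$ we have $U_{i-1}=B_{i-1}\cap(U_i\setminus D_i)$, and all parents of $B_{i-1}$ lie in $B_{i-1}\cup\{A\}$. So $z$ agrees with $z^{U_{i-1}}$ on $B_{i-1}\cup\{A\}$. On $F_{i-1}$, let $p\ne p'$ be the two values delivered to $v_{i-1}$, with $(p,p')=(0,1)$ if $i=1$. All of $z$, $F_{i-1}$, $p$ and $p'$ are determined by $R_{U_i\setminus D_i}$, which is independent of $R_{D_i}$. Consider
\[
\Lambda=\prod_{w\in D_i\setminus\{v_i\}}\one\{R_w(z)=0\}\ \big[\one\{\phi_i^z(p)=0\}-\one\{\phi_i^z(p')=0\}\big].
\]
The vertex $v_{i-1}$ lies outside $D_i$, and its only child in $D_i$ is $v_i$. The conditional mean of $\Lambda$ given $R_{U_i\setminus D_i}$ is therefore one of the differences that define $\delta_i$. If $\Lambda\ne0$, then $z^{U_i}=z$ except possibly at $v_i$, which has no child in $U_i$, and so $F_i$ occurs. Hence $\P(F_i)\ge\delta_i\P(F_{i-1})$. On $U_\ell=B_\ell$, the configuration $z^{U_\ell}$ consists of the potential outcomes under $A=0$, which are attainable. Thus $F_\ell$ implies that $\pi$ is active, and the bound follows.

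Now let $G$ be saturated, and suppose Assumption~\ref{ass:S} fails at $i$. If $D_i$ contains another child of $v_{i-1}$, it contains a fork at link $i$. If it contains $v_j$ with $j<i$, then $\{v_j,v_i\}$ is a fork at link $j$. Every other vertex of $D_i$ is a parent of $v_i$, so in both cases $D_i$ is a coalition.

Conversely, let $C$ be a coalition. By Definition~\ref{def:coalition}(i), its last vertex in causal order is some $v_i$. Then $C\subseteq B_i$, so the district of $C$ that contains $v_i$ lies in $D_i$. That district contains a fork $\{v_j,c\}$. If $j\ne i$, then $D_i$ contains a second vertex of $\pi$. If $j=i$, it contains a second child of $v_{i-1}$. In both cases the assumption fails.

The proof of Corollary~\ref{cor:main} now applies to the sharp null, using $\theta'$ and the product of the differences that define it. \qed

\subsection{Theorem~\ref{thm:info}}

Run the elimination in $G$, ignoring forks at links in $J$. The proof of Proposition~\ref{prop:elim} shows that it ends with the empty set exactly when there is no $J$-coalition. The directed edges of $G^J$ within $V$ are edges of $G$, and its bidirected edges are the same. Lemma~\ref{lem:TP}, applied in $G^J$, therefore identifies $Q[D]$ for each peeled $D$.

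Cut the chains at the links in $J$, and give a chain that begins with link $i\in J$ the tail $u_i$. In $G^J$, every tail lies outside $D$. Each tail and each nonfinal vertex of a chain has exactly one child in $D$. These are the facts used to derive \eqref{eq:iden}. Parts (b) and (c) of Theorem~\ref{thm:sound} then have the same proofs as before.

For Theorem~\ref{thm:complete}, Steps 1 and 2 concern only the response functions and are unchanged. In Steps 3 and 4, take parents in $G^J$. The only graphical fact needed after \eqref{eq:f} is that $v_i$ and $c$ read the same coordinate $x_{v_{i-1}}$. This holds for a fork at a link outside $J$, and each district of a $J$-coalition contains one. The corollary follows as before. \qed

\section{Auxiliary result}

\begin{lemma}[\citealp{TP}]\label{lem:TP}
Suppose $Q[U]>0$. If $U'\subseteq U$ and $\pa(U')\cap U\subseteq U'$, then $Q[U']=\sum_{x_{U\setminus U'}}Q[U]$. If $D$ is a district of $U$, then
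\[
Q[D]=\prod_{v\in D}\frac{Q[U_{\le v}]}{Q[U_{<v}]},\qquad Q[U\setminus D]=\frac{Q[U]}{Q[D]},
\]
where $U_{\le v}$ and $U_{<v}$ are initial segments of $U$ in a fixed causal order.
\end{lemma}

\begin{proof}
For the first identity, sum out the vertices of $U\setminus U'$ in reverse causal order. By \eqref{eq:indep}, $Q[U]=Q[D]\,Q[U\setminus D]$, and the factor for $v\in D$ equals $Q[D\cap U_{\le v}]/Q[D\cap U_{<v}]$. The product telescopes.
\end{proof}

\end{document}
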